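\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\del{\partial}
\def\eps{\varepsilon}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\mA{\mathcal{A}}
\def\mC{\mathcal{C}}
\def\mP{\mathcal{P}}
\def\mR{\mathcal{R}}
\def\co{\colon\thinspace}
\def\PSS{\mathrm{PSS}}
\def\SSP{\overline{\mathrm{PSS}}}
\def\id{\mathrm{id}}
\def\us{\underline{\sigma}}
\def\os{\overline{\sigma}}
\def\uc{\underline{c}}
\def\oc{\overline{c}}

\begin{document}

\title[Invariance and separation of spectral invariants]
{Short proofs of invariance and separation for Lagrangian spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D40; Secondary 53D12, 55T10}
\keywords{Spectral invariants, Lagrangian Floer homology, Seidel morphism, spectral sequence.}

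\begin{abstract}
We give new proofs of Leclercq's two theorems on the spectral invariants of a weakly exact Lagrangian submanifold. The invariants depend only on the Lagrangians because two evaluation maps, defined on a closed manifold of discs, are homotopic. No product on Floer homology is needed. The lower bound on the difference of two higher order invariants follows from a mere strict inequality, by rotating the Lagrangian inside Darboux balls. No area estimate for holomorphic curves is needed, and the conclusion is stronger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

Spectral invariants go back to Viterbo \cite{Vi}. Floer theoretic versions were given by Oh \cite{Oh} for cotangent bundles and by Schwarz \cite{Sch00} for aspherical manifolds. Leclercq \cite{Le} extended them to weakly exact Lagrangians, and used the spectral sequences of Barraud and Cornea \cite{BC06,BC07} to define invariants of higher order. His theory rests on an invariance theorem and a separation theorem (Theorems 1.2 and 1.5 in the arXiv version of \cite{Le}). We reprove both. From the literature we take only standard Floer theory and the constructions needed to state them.

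\medskip

Throughout, $(M,\omega)$ is closed or convex at infinity, and $L^n\subset M$ is a closed connected Lagrangian such that $\omega$ and the Maslov index vanish on $\pi_2(M,L)$. Coefficients are in $\bZ_2$ and Hamiltonians have compact support. To a Hamiltonian $H$ with flow $\phi^t_H$ we attach the Lagrangian
\[
L'=(\phi_H^1)^{-1}(L),
\]
and we call $H$ nondegenerate if $L'$ is transverse to $L$. Its Floer complex $CF(H)$ is then filtered by the subcomplexes $CF^\nu(H)$ of action at most $\nu$, and there is the Piunikhin--Salamon--Schwarz isomorphism $\PSS_H\co H_*(L)\to HF_*(H)$.

\begin{defi}[\cite{Le}]
For $0\neq\alpha\in H_*(L)$, let $\sigma(\alpha;H)$ be the least $\nu$ such that $\PSS_H(\alpha)$ is represented in $CF^\nu(H)$. Put $c(\alpha;H)=\sigma(\alpha;H)-\sigma(1;H)$, where $1$ generates $H_0(L)$.
\end{defi}

These numbers extend by continuity to degenerate $H$. We write $\nabla$ for Hofer's distance between Lagrangians.

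\begin{theo}\label{theo:inv}
The number $c(\alpha;H)$ depends only on $\alpha$, $L$ and $L'$. Denoting it by $c(\alpha;L,L')$, we have
\[
|c(\alpha;L,L_0)-c(\alpha;L,L_1)|\leq\nabla(L_0,L_1)
\]
for all $L_0$, $L_1$ Hamiltonian isotopic to $L$.
\end{theo}

The point is to show that a relative Seidel morphism $T\co H_*(L)\to H_*(L)$ is the identity. In \cite{Le}, Floer homology is made into a module over $H_*(L)$, and four parametrized moduli spaces show that the action is associative and compatible with $\PSS$. The other known route is the triangle inequality \cite{Oh,MVZ,LZ}. It requires the triangle product, its compatibility with $\PSS$, and a sharp energy estimate.

We use no product on Floer homology. We observe that $T$ is induced by a correspondence $L\leftarrow N\to L$, where $N$ is a closed manifold of discs and the arrows evaluate at two boundary points. Sliding one point to the other is a homotopy between the arrows, so $T$ is a scalar. The description of Seidel morphisms by holomorphic sections is due to Seidel \cite{Se97}; for the relative case see Hu, Lalonde and Leclercq \cite[\S4]{HLL}. Homotopies between boundary evaluation maps were used by Porcelli \cite{Po} to study Lagrangian monodromy, and the degree of such a map already appears in Hofer's work \cite{Ho}. Our contribution is to notice that these ideas together compute $T$.

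\medskip

We turn to the invariants of higher order. Fix a map $l\co L\to X$ to a simply connected space, and let $E_X(L)$ be the Serre spectral sequence of the pull-back by $l$ of the path-loop fibration of $X$. A non zero class $\alpha\in E^r_X(L)$, $r\geq2$, has two spectral numbers $\uc(\alpha;H)\leq\oc(\alpha;H)$, whose definition is recalled in \S\ref{subsec:def}. They are compared with the following quantity, written $r(L,L')$ in \cite{Le}.

\begin{defi}[\cite{Le}]
For $L'$ transverse to $L$, let $\rho(L,L')$ be the supremum of the $\eps$ for which there are disjoint symplectic embeddings of $B(0,\eps)\subset\bC^n$, one centred at each point of $L\cap L'$, pulling $L$ back to $\bR^n\cap B(0,\eps)$ and $L'$ back to $i\bR^n\cap B(0,\eps)$.
\end{defi}

\begin{theo}\label{theo:sep}
Theorem \ref{theo:inv} also holds for $\uc$ and $\oc$. If $d^r\alpha=\beta\neq0$ in $E_X(L)$, then for every $L'$ Hamiltonian isotopic and transverse to $L$,
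\begin{align*}
\uc(\alpha;L,L')-\uc(\beta;L,L')&\geq\tfrac{\pi}{2}\,\rho(L,L')^2,\\
\oc(\alpha;L,L')-\oc(\beta;L,L')&\geq\tfrac{\pi}{2}\,\rho(L,L')^2.
\end{align*}
\end{theo}

The inequalities of \cite{Le} are $\uc(\alpha)-\uc(\beta)\geq0$ and $\oc(\alpha)-\uc(\beta)\geq\frac\pi2\rho^2$. Since $\uc\leq\oc$, both follow from our first one. The proof in \cite{Le}, the only one we know of, finds a Floer strip and passes to a Gromov limit for an almost complex structure which is standard on the balls. It then bounds the area by reflection and the isoperimetric inequality.

We only show that $\beta$ lies strictly below $\alpha$. A rotation inside a ball moves the action of its centre by any amount smaller than $\frac\pi4\rho^2$ and creates no intersection point. A gap smaller than $\frac\pi2\rho^2$ could therefore be closed, which is absurd. Strict inequalities of Lusternik--Schnirelmann type are classical \cite{Vi,Sch00}, and so is the device of following a spectral invariant along a deformation whose spectrum is known (see for instance \cite{HLS}). We have not seen them combined to give this bound.

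\medskip

\noindent{\bf Organization of the paper.} Section \ref{sec:recalls} lists the facts from Floer theory which we use. Theorem \ref{theo:inv} is proved in Section \ref{sec:inv} and Theorem \ref{theo:sep} in Section \ref{sec:higher}.

\section{Recalls and notation}\label{sec:recalls}

This section is standard; see \cite{Fl,Al,BC07} and \cite[\S2]{LZ}. We also use the usual transversality, compactness and gluing theorems for Floer's equation \cite{Fl,Se08}. Almost complex structures are $\omega$--compatible, and adapted to the convex end if there is one.

\subsection{Floer homology}

Let $I=[0,1]$. Let $\mP$ be the space of paths $I\to M$ with both ends on $L$, and $\mP_0$ the component of the constant paths. With $\omega(X_H,\cdot)=-dH$, the action of $\gamma\in\mP_0$ is
\[
\mA_H(\gamma)=-\int\bar\gamma^*\omega+\int_IH_t(\gamma(t))\,dt,
\]
where $\bar\gamma$ is a homotopy in $\mP_0$ from a constant path to $\gamma$. (Another reference path adds a constant to $\sigma$ and leaves $c$ unchanged.) The action form $d\mA_H(\xi)=\int_I\omega(\dot\gamma-X_H,\xi)\,dt$ makes sense on all of $\mP$.

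A \emph{chord} is an orbit of $H$ which belongs to $\mP_0$. Chords start at points of $L\cap L'$. For a regular pair $(H,J)$, they generate $CF(H)$ and are graded by the Maslov index $\mu$. The differential counts rigid strips with boundary on $L$ solving $\del_su+J_t(\del_tu-X_H)=0$. The action strictly decreases along non constant strips.

\subsection{Comparison morphisms}

\subsubsection{Continuation}\label{subsec:cont}
Put $E_+(K)=\int_I\max K_t\,dt$ and $\|K\|=E_+(K)+E_+(-K)$. For two regular pairs, the continuation map $CF(H)\to CF(H')$ induces an isomorphism in homology and raises the action by at most $E_+(H'-H)$. Ungraded Floer homology and continuation isomorphisms exist in the same way on any component of $\mP$ where the action form is exact. This condition does not depend on the Hamiltonian.

\subsubsection{Naturality}\label{subsec:nat}
Suppose that $H$ and $H'$ have the same $L'$. Then $k_t=\phi^t_{H'}(\phi^t_H)^{-1}$ satisfies $k_0=\id$ and $k_1(L)=L$, so $(k\gamma)(t)=k_t(\gamma(t))$ defines a homeomorphism $k$ of $\mP$. Put $J'_t=(k_t)_*J_t$. By the chain rule, $k$ pulls the action form of $H'$ back to that of $H$. It carries the orbits and Floer strips of $(H,J)$ to those of $(H',J')$, preserving energy, Fredholm index and regularity.

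\subsubsection{The PSS morphism}
Fix a Morse--Smale pair on $L$, and write $|p|$ for the index of a critical point. Let $\chi(s)$ be nondecreasing, equal to $0$ for $s\leq-1$ and to $1$ for $s\geq0$. Let $J_{s,t}$ be constant for $s\leq-1$ and equal to $J_t$ for $s\geq0$. Consider finite energy maps $\bR\times I\to M$ with boundary on $L$ which solve
\begin{align}
\del_su+J_{s,t}\big(\del_tu-\chi(s)X_H\big)&=0,\label{eq:in}\\
\del_sv+J_{-s,t}\big(\del_tv-\chi(-s)X_H\big)&=0.\label{eq:out}
\end{align}
A solution $u$ extends smoothly over $s=-\infty$, converges to a chord $x$ at $+\infty$, and has index $n-\mu(x)$. A solution $v$ converges to a chord $x$ at $-\infty$, extends smoothly over $+\infty$, and has index $\mu(x)$.

The coefficient of $x$ in $\PSS_H(p)$ counts the rigid $u$ with $u(-\infty)\in W^u(p)$. The coefficient of $q$ in $\SSP_H(x)$ counts the rigid $v$ with $v(+\infty)\in W^s(q)$. These maps induce mutually inverse isomorphisms between $H_*(L)$ and $HF_*(H)$, which are independent of the auxiliary data and commute with continuation. Together with \S\ref{subsec:cont}, this gives
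\begin{equation}\label{eq:lip}
\sigma(\alpha;H')-\sigma(\alpha;H)\leq E_+(H'-H).
\end{equation}
In particular $\sigma$ does not depend on $J$, and
\begin{equation}\label{eq:lipc}
|c(\alpha;H')-c(\alpha;H)|\leq\|H'-H\|.
\end{equation}

\section{Proof of Theorem \ref{theo:inv}}\label{sec:inv}

Let $(H,J)$ be a regular pair, and let $H'$, $J'$, $k$ be as in \S\ref{subsec:nat}. The theorem comes from the following statement, which is a form of \cite[Proposition 3.1]{Le}.

\begin{prop}\label{prop:comm}
The map $k$ identifies $CF_*(H)$ with $CF_*(H')$ and shifts all actions by one constant $\kappa$. In homology, $k\circ\PSS_H=\PSS_{H'}$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:comm}}

On the component $k(\mP_0)$ the action form of $H'$ is exact, and its Floer homology is $HF(H)\neq0$. By continuation, every nondegenerate Hamiltonian has an orbit in this component. The orbits of a $C^1$--small Hamiltonian are short, so those in $\mP$ lie in $\mP_0$. Hence $k(\mP_0)=\mP_0$, and $\kappa=\mA_{H'}\circ k-\mA_H$ is constant there.

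The map $k$ also shifts the grading by a constant. This constant is zero, since $HF_*(H)$ and $HF_*(H')$ are both isomorphic to $H_*(L)$. Thus
\[
T=\SSP_{H'}\circ k\circ\PSS_H
\]
is a graded automorphism of $H_*(L)$. We must show that $T=\id$.

\medskip

\noindent{\it (Step 1: a compact space of discs.)} For $R>0$, let $N_R$ be the space of pairs of finite energy maps
\[
u\co(-\infty,R]\times I\to M,\qquad v\co[-R,\infty)\times I\to M
\]
sending the sides $t=0,1$ to $L$, such that $u$ solves \eqref{eq:in} for $(H,J)$, $v$ solves \eqref{eq:out} for $(H',J')$, and
\[
v(s-R,t)=k_t(u(s,t))\qquad\text{for }0\leq s\leq R.
\]
By \S\ref{subsec:nat}, the two equations agree on this neck. So $(u,v)$ is one solution on a closed disc, seen in two charts, and in each chart it solves an ordinary Floer equation with boundary on $L$. There are two evaluation maps $N_R\to L$,
\[
e_-(u,v)=u(-\infty),\qquad e_+(u,v)=v(+\infty).
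\]

The usual energy identity gives
\[
\int_{s\leq0}|\del_su|^2\leq E_+(H)-\mA_H(u(0,\cdot)),\qquad
\int_{s\geq-R}|\del_sv|^2\leq E_+(-H')+\mA_{H'}(v(-R,\cdot)).
\]
As $v(-R,\cdot)=k\,u(0,\cdot)$, the total energy is at most $E_+(H)+E_+(-H')+\kappa$, whatever $R$. No sphere or disc can bubble off, because $\omega$ vanishes on $\pi_2(M,L)$, and convexity keeps the solutions in a compact set. Hence $N_R$ is compact. By additivity of the index, its expected dimension is $(n-\mu(x))+\mu(kx)=n$, where $x$ is any chord.

\medskip

\noindent{\it (Step 2: these discs compute $T$.)} For critical points $p,q$, let $N_R(p,q)\subset N_R$ be defined by $e_-\in W^u(p)$ and $e_+\in W^s(q)$. Its expected dimension is $|p|-|q|$. The neck carries Floer's equation for the regular pair $(H,J)$, so we may stretch it just as one does to compute $\SSP_H\circ\PSS_H$. By compactness and gluing along a nondegenerate chord, the following holds for large $R$. If $|p|<|q|$, then $N_R(p,q)$ is empty. If $|p|=|q|$, it is regular, and in bijection with the pairs made of a rigid solution of \eqref{eq:in} from $p$ to some chord $x$ and a rigid solution of \eqref{eq:out} from $kx$ to $q$. Its cardinality mod $2$ is therefore the coefficient of $q$ in $T(p)$.

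Fix such an $R$. A small generic perturbation of the equation, over an open subset of the disc, turns $N_R$ into a closed $n$--manifold $N$ and does not change these counts. The unstable manifolds of a Morse cycle represent its homology class, and the stable manifolds of a Morse cocycle represent its Poincar\'e dual \cite{Sch99}. So the counts are intersection numbers: for $\alpha\in H_j(L)$ and $a\in H^j(L)$,
\begin{equation}\label{eq:corr}
\langle a,T\alpha\rangle=\big\langle e_-^*\mathrm{PD}(\alpha)\smile e_+^*a,\,[N]\big\rangle .
\end{equation}

\medskip

\noindent{\it (Step 3: the evaluation maps are homotopic.)} The side $t=0$ of the disc joins $-\infty$ to $+\infty$. Since $k_0=\id$, the two charts agree along it. Each element of $N$ thus maps this side to a path in $L$ from $e_-$ to $e_+$, and the path depends continuously on the element. Hence $e_-^*=e_+^*$, and \eqref{eq:corr} becomes
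\[
\langle a,T\alpha\rangle=\big\langle\mathrm{PD}(\alpha)\smile a,\,(e_+)_*[N]\big\rangle=\deg(e_+)\,\langle a,\alpha\rangle .
\]
So $T=\deg(e_+)\cdot\id$ with $\deg(e_+)\in\bZ_2$. Since $T$ is invertible, $T=\id$. \qed

\subsection{End of the proof of Theorem \ref{theo:inv}}\label{subsec:end}

If $H$ and $H'$ are nondegenerate and have the same $L'$, Proposition \ref{prop:comm} gives $\sigma(\alpha;H')=\sigma(\alpha;H)+\kappa$ for every $\alpha$. Hence $c(\alpha;H')=c(\alpha;H)$.

By \eqref{eq:lipc}, $c$ extends to all Hamiltonians. Let $(H\#G)_t=H_t+G_t\circ(\phi^t_H)^{-1}$, whose flow is $\phi_H^t\phi_G^t$. The Lagrangian attached to $H\#G$ is $(\phi_G^1)^{-1}(L')$, and
\begin{equation}\label{eq:sharp}
|c(\alpha;H\#G)-c(\alpha;H)|\leq\|G\|.
\end{equation}
If $H$ and $H'$ have the same, non transverse, $L'$, we apply the nondegenerate case to $H\#G$ and $H'\#G$ for generic $G$, and let $G$ tend to $0$. Finally, take $H$ with $L'=L_0$. The infimum of \eqref{eq:sharp} over all $G$ with $\phi_G^1(L_1)=L_0$ is the required estimate. \qed

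\section{Lagrangian spectral invariants of higher order}\label{sec:higher}

\subsection{The Barraud--Cornea spectral sequence}

Let $(\mR,\del)$ be the differential ring of cubical chains on the Moore loop space of $X$. To a regular pair, Barraud and Cornea \cite{BC06,BC07} associate the complex
\[
\mC=\mR\otimes CF(H),\qquad d(a\otimes x)=\del a\otimes x+\sum_y a\,a_{xy}\otimes y .
\]
The chain $a_{xy}$ is carried by the loops $s\mapsto l(u(s,0))$, where $u$ runs over the non constant, possibly broken, strips from $x$ to $y$. (A path in $L$ through the starting points of the chords is first collapsed.) In particular,
\begin{equation}\label{eq:strict}
a_{xy}\neq0\quad\Longrightarrow\quad\mu(y)<\mu(x)\ \text{ and }\ \mA_H(y)<\mA_H(x).
\end{equation}
The subcomplexes $F_p$ spanned over $\mR$ by the chords of index at most $p$ define a spectral sequence $E(\mC)$, with $E^2(\mC)=H_*(\Omega X)\otimes HF_*(H)$. The three comparison morphisms extend as follows \cite{BC06,BC07}.
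\begin{itemize}
\item Continuation extends to a chain map $\Psi\co\mC\to\mC'$ which preserves the $F_p$. Its coefficients are carried by continuation strips, so it raises the action by at most $E_+(H'-H)$.
\item The map $k$ identifies $\mC$ with $\mC'$, since it does not move the paths $u(\cdot,0)$.
\item $\PSS_H$ extends to an isomorphism $\Phi_H\co E_X(L)\to E(\mC)$, from the second page on.
\end{itemize}
On the second page, each of these is the identity of $H_*(\Omega X)$ tensored with the ordinary morphism.

\subsection{Definition and invariance}\label{subsec:def}

Let $\mC^\nu=\mR\otimes CF^\nu(H)$. For $0\neq\alpha\in E^r_X(L)$, put
\begin{align*}
\os(\alpha;H)&=\min\{\nu\mid\Phi_H(\alpha)\text{ comes from }E^r(\mC^\nu)\},\\
\us(\alpha;H)&=\min\{\nu\mid\Phi_H(\alpha)\text{ vanishes in }E^r(\mC/\mC^\nu)\}.
\end{align*}
Both numbers are actions of chords, and $\us\leq\os$. Subtracting $\sigma(1;H)$ from them gives $\oc(\alpha;H)$ and $\uc(\alpha;H)$. The number of a sum of classes of distinct bidegrees is the largest of the numbers of the summands, so we only need to consider homogeneous classes.

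A morphism of spectral sequences is determined, on all later pages, by its second page. Therefore $\Psi\circ\Phi_H=\Phi_{H'}$, and \eqref{eq:lip} holds for $\us$ and $\os$. In the situation of Proposition \ref{prop:comm}, we get in the same way $k\circ\Phi_H=\Phi_{H'}$. The argument of \S\ref{subsec:end} now applies word for word and proves the first assertion of Theorem \ref{theo:sep}.

\subsection{Separating the invariants}

The rest of Theorem \ref{theo:sep} follows from two lemmas. The first is algebraic.

\begin{lemm}\label{lemm:strict}
If $d^r\alpha=\beta\neq0$, then $\us(\beta;H)<\us(\alpha;H)$ and $\os(\beta;H)<\os(\alpha;H)$ for every nondegenerate $H$.
\end{lemm}

\begin{proof}
Given $\nu$, choose $\nu'<\nu$ such that no action lies in $(\nu',\nu)$. We claim that
\begin{itemize}
\item[$(*)$] if $w\in\mC^\nu$ involves only chords of index $>m$ and $dw\in F_m$, then $dw\in\mC^{\nu'}$.
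\end{itemize}
Indeed, write $w=\sum w_x\otimes x$. By \eqref{eq:strict}, the coefficient in $dw$ of a chord $x$ of action $\nu$ is $\del w_x$. It vanishes if $\mu(x)\leq m$ because $w_x=0$, and if $\mu(x)>m$ because $dw\in F_m$.

Recall that $E^r_p=Z^r_p/(Z^{r-1}_{p-1}+dZ^{r-1}_{p+r-1})$, where $Z^r_p=F_p\cap d^{-1}F_{p-r}$, and that $d^r[z]=[dz]$. In particular, the elements of $F_{p-r}\cap dF_{p-1}$ vanish in $E^r_{p-r}$. Let $z\in Z^r_p$ represent $\Phi_H(\alpha)$, so that $dz$ represents $\Phi_H(\beta)$.

Take $\nu=\us(\alpha;H)$. Since $[z]$ vanishes in $E^r_p(\mC/\mC^\nu)$, we can write $z=w+z'+dz''$ with $w\in\mC^\nu$ and $z'\in F_{p-1}$. Move the terms of $w$ of index at most $p-1$ into $z'$. As $dw=dz-dz'\in F_{p-1}$, claim $(*)$ gives $dw\in\mC^{\nu'}$. In $\mC/\mC^{\nu'}$ we thus have $dz=dz'\in F_{p-r}\cap dF_{p-1}$. Hence $\us(\beta;H)\leq\nu'$.

Now take $\nu=\os(\alpha;H)$ and choose $z$ in $\mC^\nu$. Write $z=w+z'$, where $z'$ collects the terms of index at most $p-r$. Then $dz'\in F_{p-r}\cap dF_{p-1}$, so the cycle $dw\in F_{p-r}$ represents $\Phi_H(\beta)$. It lies in $\mC^{\nu'}$ by $(*)$. Hence $\os(\beta;H)\leq\nu'$.
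\end{proof}

The second lemma turns a strict inequality into a gap. It involves no Floer theory.

\begin{lemm}\label{lemm:gap}
Let $\sigma_0$ and $\sigma_1$ be $C^0$--continuous functions on the set of nondegenerate Hamiltonians. Assume that, for every $H$, the numbers $\sigma_0(H)$ and $\sigma_1(H)$ are actions of chords of $H$, and that $\sigma_0(H)<\sigma_1(H)$. Then
\[
\sigma_1(H)-\sigma_0(H)\geq\tfrac\pi2\,\rho(L,L')^2 .
\]
\end{lemm}

\begin{proof}
Put $a=\sigma_1(H)$ and $b=\sigma_0(H)$. Suppose that $a-b<\frac\pi2\eps^2$ for some $\eps<\rho(L,L')$, and choose balls of radius $\eps$ as in the definition of $\rho$. Since $\pi/(a-b)>2/\eps^2$, there is a smooth function $h$ on $[0,\infty)$, equal to $1$ near $0$ and supported in $[0,\eps^2/2)$, with $|h'|<\pi/(a-b)$. Put
\[
g(\lambda)=\tfrac{a+b}2-\min(a,\max(b,\lambda)),\qquad\text{so that }|g|\leq\tfrac{a-b}2 .
\]
For each chord $x$, define $G(z)=g(\mA_H(x))\,h(|z|^2/2)$ on the ball centred at $x(0)$, and let $G=0$ elsewhere.

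For $\tau\in[0,1]$, the map $\phi_G^\tau$ is the identity near $L\cap L'$. It multiplies each point $z$ of a ball by $e^{i\theta}$, where $\theta=\tau g(\mA_H(x))h'(|z|^2/2)$, so that $|\theta|<\pi/2$. Such a rotation never takes a non zero vector of $\bR^n$ into $i\bR^n$. Hence $\phi_G^\tau(L)\cap L'=L\cap L'$. It follows that $H^\tau=H\#(\tau G)$ is nondegenerate and has exactly the same chords as $H$. A chord of action $\lambda$ for $H$ has action $\lambda+\tau g(\lambda)$ for $H^\tau$.

For $\tau<1$ the function $\lambda\mapsto\lambda+\tau g(\lambda)$ is strictly increasing, so the finitely many distinct actions remain distinct. Continuity in $\tau$ then forces
\[
\sigma_1(H^\tau)=a+\tau g(a),\qquad\sigma_0(H^\tau)=b+\tau g(b)
\]
for $\tau<1$, and hence also for $\tau=1$. At $\tau=1$ both numbers equal $\frac{a+b}2$. This contradicts $\sigma_0(H^1)<\sigma_1(H^1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:sep}]
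By \S\ref{subsec:def} and Lemma \ref{lemm:strict}, Lemma \ref{lemm:gap} applies to $\sigma_0=\us(\beta;\cdot)$ and $\sigma_1=\us(\alpha;\cdot)$, and likewise with $\os$. The normalizing term $\sigma(1;H)$ cancels in the differences.
\end{proof}

\end{document}
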